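\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,bm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\ld}{\ell_1^{\downarrow}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pconv}{\xrightarrow{P}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[A unified proof for JSQ($d_n$)]{A Unified Proof of the Fluctuation Theorems for Supermarket Models with Growing Choices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F17, 60K25, 90B22}
\keywords{supermarket model, load balancing, diffusion approximation, Skorohod map, penalization}

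\begin{abstract}
In the supermarket model, jobs reach $n$ unit rate servers at rate $n\lambda_n$, and each job is sent to the shortest of $d_n$ sampled queues. For $d_n\to\infty$, Bhamidi, Budhiraja and Dewaskar proved a law of large numbers and, in heavy traffic, three limit theorems for the fluctuations about the near equilibrium state. The limit has a linear drift if $d_n/\sqrt n\to0$, an exponential drift if $d_n/\sqrt n\to c\in(0,\infty)$, and a reflecting barrier if $d_n/\sqrt n\to\infty$. Each regime was treated by its own method. We give one short proof for all three, which also yields the law of large numbers. It rests on an elementary fact: for nondecreasing $q$, the solution of $\eta=\int_0^\cdot q(f-\eta)\,ds$ is a $1$-Lipschitz function of $f$ in the uniform norm, however steep $q$ is. Several technical hypotheses of the original theorems are not needed.
\end{abstract}

\maketitle

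\section{Introduction}

This paper concerns randomized load balancing among a large number of servers. There are $n$ servers, each with its own queue, and service times are independent exponentials of mean $1$. Jobs come from an independent Poisson stream of rate $n\lambda_n$. Each job samples $d_n\le n$ queues uniformly without replacement and enters a shortest one. This is the supermarket model, or $JSQ(d_n)$. For fixed $d$ its analysis goes back to Vvedenskaya, Dobrushin and Karpelevich \cite{VDK} and Mitzenmacher \cite{Mit}. Here $d_n\to\infty$.

Write $G_{n,i}(t)$ for the proportion of queues holding $i$ or more jobs at time $t$, so that $G_{n,0}\equiv1$. The occupancy process $\bm G_n=(G_{n,i})_{i\ge1}$ takes values in
\[
\ld\doteq\{\bm x\in\ell_1: 1\ge x_1\ge x_2\ge\dots\ge0\}.
\]
Eschenfeldt and Gamarnik \cite{EG} showed that for $d_n=n$, in the Halfin--Whitt regime, the fluctuations of $\bm G_n$ about $(1,0,0,\dots)$ converge to a reflected diffusion. Mukherjee, Borst, van Leeuwaarden and Whiting \cite{MBLW} extended this by coupling to $d_n\gg\sqrt n\log n$. They also described the fluid limit points for general $d_n\to\infty$.

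Bhamidi, Budhiraja and Dewaskar \cite{BBD} proved that the fluid limit is unique and obtained diffusion limits for all rates of growth of $d_n$. They center the process at the zero $\bm\mu_n$ of its drift and study
\begin{equation}\label{eq:Z}
\bm Z_n\doteq\sqrt n\,(\bm G_n-\bm\mu_n)
\end{equation}
in the regimes (a) $d_n/\sqrt n\to0$, (b) $d_n/\sqrt n\to c\in(0,\infty)$ and (c) $d_n/\sqrt n\to\infty$. These three theorems are the main result of \cite{BBD}, and we know of no other proof of them. Related work treats the equilibrium distribution for growing $d_n$ \cite{BFL}, critical load with fixed $d$ \cite{Kal}, and policies that give priority to idle servers \cite{You}.

In \cite{BBD} the process is first localized by stopping times, after which the arguments separate. Regime (a) uses It\^o's formula and a spectral estimate for a random tridiagonal matrix. Regime (b) uses a non-explosion estimate for an equation with exponential drift. Regime (c) uses bounds on the excursions above the limiting barrier, followed by tightness and identification of limit points. The law of large numbers has a further compactness proof. Our aim is to replace all of these by a single deterministic argument.

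The idea is as follows. The nonlinear part of the drift of $\bm Z_n$ moves mass from coordinate $i$ to coordinate $i+1$ at a rate $q_{n,i}(Z_{n,i})$, where $q_{n,i}$ is nondecreasing. The slopes of these functions are not uniformly bounded, which is the source of the difficulty in every regime. However, the \emph{accumulated} transfer is a $1$-Lipschitz function of the remaining terms of the $i$-th equation, whatever the slope (Lemma \ref{lem:lip}). Since the transfer runs in one direction, these scalar maps can be composed. Thus $\bm Z_n$ is a Lipschitz function of its initial value, its noise and a negligible tail term, with a constant independent of $n$. What is left is to find the pointwise limits of the $q_{n,i}$ (Lemma \ref{lem:q}).

The model-specific setup is taken from \cite{BBD}: the centering, the functions $q_{n,i}$, the use of the law of large numbers to identify the noise, and the summation of the leading coordinates in regime (a). Writing a scaled queue as a continuous image of a martingale is a standard method \cite{PTW}, applied to $JSQ(n)$ in \cite{EG}. An infinite dimensional Skorohod problem for $JSQ(n)$ appears in \cite{BFW}. Lemmas \ref{lem:lip} and \ref{lem:barrier} are variants of classical facts about monotone drifts and penalization \cite{Men,Cep,Slo}; see also the one dimensional treatment in \cite[Appendix]{NZ}. Our contribution is the reduction of all four limit theorems to these two lemmas, which we prove in full. No result of \cite{BBD} is used.

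\subsection{Organization of the paper}
The theorems are stated in Section \ref{sec:main}, and Section \ref{sec:rep} records the equation of the state process. Section \ref{sec:mono} contains the deterministic argument, which is applied to the law of large numbers in Section \ref{sec:lln}. Sections \ref{sec:fixed}--\ref{sec:proof} prove the fluctuation theorems.

\subsection{Notation and setup}
Let $[m]\doteq\{1,\dots,m\}$ and $\id(t)\doteq t$. Sequences are set in bold, $\bm e_i$ is the $i$-th unit vector, and
\[
\bm f_k\doteq\bm e_1+\dots+\bm e_k,\qquad \bm\Delta_i\doteq\bm e_{i+1}-\bm e_i,\qquad \bm b(\bm x)\doteq(x_i-x_{i+1})_{i\ge1}.
\]
The map $\bm b$ is a bounded linear operator on each $\ell_p$. For paths we write $|f|_{*,t}\doteq\sup_{s\le t}|f(s)|$ and $\|\bm x\|_{p,t}\doteq\sup_{s\le t}\|\bm x(s)\|_p$. Spaces $\DD$ of c\`adl\`ag paths carry the Skorohod topology. The symbols $\pconv$ and $\Rightarrow$ denote convergence in probability and in distribution, and $a_n\sim b_n$ means $a_n/b_n\to1$. All our limits are continuous, so it suffices to work on $[0,T]$ for an arbitrary $T<\infty$. We fix such a $T$ throughout.

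\section{Main Results}\label{sec:main}

For $\alpha\in[0,\infty]$ and a real c\`adl\`ag path $f$, the Skorohod map with barrier $\alpha$ is given by
\[
\hat\Gamma_\alpha(f)(t)\doteq\sup_{s\le t}(f(s)-\alpha)^+,\qquad \Gamma_\alpha(f)\doteq f-\hat\Gamma_\alpha(f).
\]
In particular $\hat\Gamma_\infty=0$. We begin with the fluid limit.

\begin{prop}\label{prop:fluid}
For $\bm r\in\ld$ and $\lambda\in[0,\infty)$, exactly one continuous path $(\bm g,\bm v):[0,\infty)\to\ld\times\ell_\infty$ satisfies, with $v_0\doteq\lambda\,\id$,
\begin{equation}\label{eq:fluid}
(g_i,v_i)=(\Gamma_1,\hat\Gamma_1)\Big(r_i-\int_0^\cdot(g_i-g_{i+1})\,ds+v_{i-1}\Big),\qquad i\ge1.
\end{equation}
\end{prop}

\begin{theorem}\label{thm:lln}
If $d_n\to\infty$, $\lambda_n\to\lambda$ and $\bm G_n(0)\pconv\bm r$ in $\ld$, then $\bm G_n\pconv\bm g$ in $\DD([0,\infty):\ld)$.
\end{theorem}

The centering in \eqref{eq:Z} is defined as follows.

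\begin{definition}
For $x\in\R$ let
\[
\beta_n(x)\doteq\prod_{j=0}^{d_n-1}\Big(\frac{x-j/n}{1-j/n}\Big)^+.
\]
When $\lambda_n<1$, the \emph{near fixed point} $\bm\mu_n$ has coordinates $\mu_{n,1}\doteq\lambda_n$ and $\mu_{n,i+1}\doteq\lambda_n\beta_n(\mu_{n,i})$.
\end{definition}

In the three fluctuation theorems we assume that $d_n\to\infty$, $\lambda_n<1$, $\lambda_n\to1$, and that for some $\bm z\in\ell_2$
\begin{equation}\label{eq:init}
\bm Z_n(0)\pconv\bm z\ \text{ in }\ell_2,\qquad n^{-1/2}\|\bm Z_n(0)\|_1\pconv0.
\end{equation}
Define $c_n$ and $\alpha_n$ by
\[
c_n\doteq\frac{d_n}{\sqrt n},\qquad 1-\lambda_n=\frac{\log d_n}{d_n}+\frac{\alpha_n}{\sqrt n}.
\]
Each theorem involves an integer $k\ge1$. Put $\Pi\bm x\doteq(x_1+\dots+x_k,x_{k+1},x_{k+2},\dots)$, $\bm Y_n\doteq\Pi\bm Z_n$ and $\bm y\doteq\Pi\bm z$. For $k=1$ these are just $\bm Z_n$ and $\bm z$. With $B$ a standard Brownian motion, all three limits have the form
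\begin{equation}\label{eq:limit}
\begin{aligned}
Y_1(t)&=y_1-\int_0^t\big(\mathbf 1_{\{k=1\}}Y_1-Y_2\big)\,ds+\sqrt2B(t)-\eta(t),\\
Y_2(t)&=y_2-\int_0^t(Y_2-Y_3)\,ds+\eta(t),\\
Y_i(t)&=y_i-\int_0^t(Y_i-Y_{i+1})\,ds,\qquad i\ge3,
\end{aligned}
\end{equation}
and they differ in the equation for $\eta$. It is part of each theorem that the resulting system has a pathwise unique continuous solution $(\bm Y,\eta)$ with values in $\ell_2\times\R$.

\begin{theorem}\label{thm:a}
Let $c_n\to0$, and let $k\ge1$ be such that $\mu_{n,k}\to1$ and $\beta_n'(\mu_{n,k})\to\alpha\in[0,\infty)$. Then $\bm\mu_n\to\bm f_k$ in $\ell_1$,
\begin{gather}
\lim_{L\to\infty}\sup_n\PP(\|\bm Z_n\|_{2,T}>L)=0,\label{eq:bounded}\\
\sup_{t\in[\eps,T]}|Z_{n,i}(t)|\pconv0\qquad\text{for all }i<k\text{ and }\eps\in(0,T],\label{eq:collapse}
\end{gather}
and $\bm Y_n\Rightarrow\bm Y$ in $\DD([0,\infty):\ell_2)$, where $\bm Y$ solves \eqref{eq:limit} with $\eta=\alpha\int_0^\cdot Y_1\,ds$.
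\end{theorem}

\begin{theorem}\label{thm:b}
Let $c_n\to c\in(0,\infty)$ and $\alpha_n\to\alpha\in(-\infty,\infty]$. Then $\bm\mu_n\to\bm f_1$ in $\ell_1$, and $\bm Z_n\Rightarrow\bm Y$ in $\DD([0,\infty):\ell_2)$, where $\bm Y$ solves \eqref{eq:limit} with $k=1$ and
\[
\eta=c^{-1}e^{-c\alpha}\int_0^\cdot\big(e^{cY_1}-1\big)\,ds.
\]
\end{theorem}

\begin{theorem}\label{thm:c}
Let $c_n\to\infty$, $\alpha_n\to\alpha\in[0,\infty]$, $\alpha_n^-=O(1/c_n)$ and $z_1\le\alpha$. Then $\bm\mu_n\to\bm f_1$ in $\ell_1$, and $\bm Z_n\Rightarrow\bm Y$ in $\DD([0,\infty):\ell_2)$, where $\bm Y$ solves \eqref{eq:limit} with $k=1$ and
\[
\eta=\hat\Gamma_\alpha\Big(z_1-\int_0^\cdot(Y_1-Y_2)\,ds+\sqrt2B\Big).
\]
\end{theorem}

\begin{remark}
(i) These statements contain those of \cite[Section 2]{BBD}. There it is also assumed that $\|\bm Z_n(0)\|_1$ is tight, which implies the second part of \eqref{eq:init}, and that $z_i=0$ for all $i$ beyond some $r>k$. Under the last assumption $(Y_i)_{i>r-k+1}$ solves $\bm x=-\int_0^\cdot\bm b(\bm x)\,ds$ and therefore vanishes, so \eqref{eq:limit} becomes the finite system displayed in \cite{BBD}. The further conditions imposed there, $\alpha_n=o(n^{1/4})$ in Theorem \ref{thm:b} and $\alpha_n=O(n^{1/6})$ in Theorem \ref{thm:c}, are not needed.

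(ii) Let $d_n\gg\sqrt n\log n$ and $\sqrt n(1-\lambda_n)\to\alpha<\infty$, with $1-\lambda_n\ge(\log n)/d_n$ for large $n$. Then $\alpha_n\to\alpha$ and eventually $\alpha_n\ge0$. The proof of Lemma \ref{lem:q} shows that $\sqrt n\sum_{i\ge2}\mu_{n,i}\to0$. Hence Theorem \ref{thm:c} gives $\sqrt n(\bm G_n-\bm f_1)\Rightarrow\bm Y-\alpha\bm e_1$. As noted in \cite{BBD}, this recovers the limit of \cite{EG,MBLW}.
\end{remark}

\section{Poisson Representation of the State Process}\label{sec:rep}

Each factor of $\beta_n$ is nonnegative, nondecreasing and convex, so $\beta_n$ has these properties too. On $[0,1]$ each factor is at most $x$. By convexity, the slopes of $\beta_n$ on $[0,\frac12]$ are at most $4\beta_n(\frac34)$. Thus
\begin{equation}\label{eq:beta}
\beta_n(x)\le x^{d_n}\ \text{ on }[0,1],\qquad \beta_n\text{ is $\kappa_n$-Lipschitz on }[0,\tfrac12],\quad \kappa_n\doteq4(3/4)^{d_n}.
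\end{equation}
In particular $\mu_{n,i+1}\le\lambda_n\mu_{n,i}$, so $\bm\mu_n\in\ld$.

An arriving job samples only queues of length at least $i$ with probability $\beta_n(G_{n,i})$. Set $V_{n,i}\doteq\lambda_n\int_0^\cdot\beta_n(G_{n,i})\,ds$ for $i\ge0$. Using independent unit rate Poisson processes $N_{i,\pm}$, we realize the chain as
\[
G_{n,i}(t)=G_{n,i}(0)+\frac1nN_{i,+}\big(nV_{n,i-1}(t)-nV_{n,i}(t)\big)-\frac1nN_{i,-}\Big(n\int_0^t(G_{n,i}-G_{n,i+1})\,ds\Big).
\]
Compensating the two counting processes gives
\begin{equation}\label{eq:G}
\bm G_n=\bm G_n(0)+\lambda_n\,\id\,\bm e_1+\bm M_n-\int_0^\cdot\bm b(\bm G_n)\,ds+\sum_{i\ge1}V_{n,i}\bm\Delta_i.
\end{equation}
Since $n\|\bm G_n(t)\|_1$ is the number of jobs present, $\|\bm G_n\|_{1,T}$ is finite a.s. By \eqref{eq:beta} the series converges in $\ell_1$, uniformly on $[0,T]$. Each $M_{n,i}$ is a square integrable martingale with jumps of size $1/n$, and
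\[
\langle\sqrt nM_{n,i}\rangle=C_{n,i}\doteq V_{n,i-1}-V_{n,i}+\int_0^\cdot(G_{n,i}-G_{n,i+1})\,ds.
\]
Doob's inequality, and the bound of $M_{n,i}$ by its total variation, give respectively
\begin{equation}\label{eq:M}
\E|\sqrt nM_{n,i}|_{*,T}^2\le4\E C_{n,i}(T),\qquad \E|M_{n,i}|_{*,T}\le2\E C_{n,i}(T).
\end{equation}
Finally, the $C_{n,i}$ telescope, so that for $j\ge0$
\begin{equation}\label{eq:C}
\sum_{i>j}C_{n,i}(T)\le(1+\lambda_n)\int_0^TG_{n,j}\,ds\le(1+\lambda_n)T.
\end{equation}

\section{Equations with a Monotone Drift}\label{sec:mono}

We use the following principle, which follows by integrating from the last time at which $u\le a$.
\begin{itemize}
\item[(P)] If $u$ is absolutely continuous on an interval, starts at or below $a$, and has $\dot u\le0$ a.e.\ on $\{u>a\}$, then $u\le a$ throughout.
\end{itemize}
Call $q:\R\to\R$ \emph{admissible} if it is nondecreasing and locally Lipschitz, and $q(0)=0$.

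\begin{lemma}\label{lem:lip}
For admissible $q$ and $f\in\DD([0,T]:\R)$, the equation $\eta=\int_0^\cdot q(f-\eta)\,ds$ has a unique continuous solution $\eta\doteq\Psi_q(f)$. Moreover $\Psi_q(0)=0$ and
\begin{equation}\label{eq:lip}
|\Psi_q(f)-\Psi_q(\tilde f)|_{*,t}\le|f-\tilde f|_{*,t},\qquad t\le T.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta,\tilde\eta$ be solutions for $f,\tilde f$, and let $a\doteq|f-\tilde f|_{*,t}$. At times in $[0,t]$ when $\eta-\tilde\eta>a$ we have $f-\eta<\tilde f-\tilde\eta$, so the derivative of $\eta-\tilde\eta$ is nonpositive. By (P) and symmetry, $|\eta-\tilde\eta|_{*,t}\le a$. This proves uniqueness and \eqref{eq:lip}.

Comparison with $\tilde f=\tilde\eta=0$ shows that $|f-\eta|_{*,T}\le L\doteq2|f|_{*,T}$, for every admissible $q$. For existence we may therefore replace $q$ by the admissible function $q((x\wedge L)\vee(-L))$. This function is Lipschitz, so Picard iteration applies.
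\end{proof}

It is clear from its formula that $\hat\Gamma_\alpha$ also vanishes at $0$ and satisfies \eqref{eq:lip}. We call the maps $\Psi_q$ and $\hat\Gamma_\alpha$ \emph{regulators}. A sequence of admissible functions $q_n$ \emph{has a barrier at} $\alpha\in[0,\infty)$ if $q_n(x)\to0$ for $x<\alpha$ and $q_n(x)\to\infty$ for $x>\alpha$.

\begin{lemma}\label{lem:barrier}
Let $(q_n)$ have a barrier at $\alpha$, and let $f$ be continuous with $f(0)\le\alpha$. Then $\Psi_{q_n}(f)\to\hat\Gamma_\alpha(f)$ uniformly on $[0,T]$.
\end{lemma}

\begin{proof}
By \eqref{eq:lip} and piecewise linear interpolation, we may assume that $f$ is Lipschitz. Then $\eta\doteq\hat\Gamma_\alpha(f)$ is Lipschitz and nondecreasing, $\eta(0)=0$, and $f-\eta\le\alpha$. Let $\eta_n\doteq\Psi_{q_n}(f)$ and $x_n\doteq f-\eta_n$, so that $\dot\eta_n=q_n(x_n)$ and $|x_n|\le L\doteq2|f|_{*,T}+1$. Fix $\eps>0$ and note that
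\[
\delta_n\doteq|q_n(-L)|+|q_n(\alpha-\eps)|\to0.
\]

Where $\eta_n-\eta-\delta_n\id>\eps$ we have $x_n<\alpha-\eps$, and hence $\dot\eta_n\le\delta_n$. So (P) gives
\[
\eta_n\le\eta+\eps+\delta_nT.
\]

For large $n$, $q_n(\alpha+\eps)$ exceeds the Lipschitz constant of $f$. Then $\dot x_n\le0$ a.e.\ on $\{x_n>\alpha+\eps\}$, and (P) gives $\eta_n\ge f-\alpha-\eps$. Since $\eta_n(0)=0$ and $\dot\eta_n\ge-\delta_n$, it follows that
\[
\eta_n(t)\ge\sup_{s\le t}\eta_n(s)-\delta_nT\ge\eta(t)-\eps-\delta_nT.\qedhere
\]
\end{proof}

We now compose regulators. Fix $p\in\{1,2\}$, a bounded linear operator $A$ on $\ell_p$, and regulators $\Psi_1,\dots,\Psi_m$. For an input $\bm w\in\DD([0,T]:\ell_p)$, consider the system
\begin{equation}\label{eq:sys}
\bm x=\bm w-\int_0^\cdot A\bm x\,ds+\sum_{i=1}^m\eta_i\bm\Delta_i,\qquad \eta_i=\Psi_i(x_i+\eta_i),\quad i\in[m].
\end{equation}
When $\Psi_i=\Psi_q$, the second relation just says that $\eta_i=\int_0^\cdot q(x_i)\,ds$.

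\begin{lemma}\label{lem:sys}
\textup{(i)} The system \eqref{eq:sys} has a unique c\`adl\`ag solution. It is a measurable, nonanticipating function of $\bm w$, it is continuous if $\bm w$ is, and
\[
\|\bm x\|_{p,T}\le3^m e^{3^m\|A\|T}\,\|\bm w\|_{p,T}.
\]

\textup{(ii)} Let $\bm w_n\Rightarrow\bm w$ in $\DD([0,T]:\ell_p)$, with $\bm w$ continuous. Let $\bm x_n$ solve \eqref{eq:sys} with input $\bm w_n$ and all regulators equal to $\Psi^n$. Let $\bm x$ solve it with input $\bm w$ and all regulators equal to $\Psi$. Then $\bm x_n\Rightarrow\bm x$ in each of the following cases:
\begin{itemize}
\item $\Psi^n=\Psi$ for all $n$;
\item $\Psi^n=\Psi_{q_n}$ and $\Psi=\hat\Gamma_\alpha$, where $(q_n)$ has a barrier at $\alpha$ and $w_i(0)\le\alpha$ for $i\in[m]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Define $R_i(\bm h)\doteq\bm h+\Psi_i(h_i)\bm\Delta_i$ and $\Phi\doteq R_m\circ\dots\circ R_1$. With $\bm h=\bm w-\int_0^\cdot A\bm x\,ds$ and $\eta_0=0$, the first relation in \eqref{eq:sys} gives $x_i+\eta_i=h_i+\eta_{i-1}$. The second then determines $\eta_i=\Psi_i(h_i+\eta_{i-1})$ recursively. Hence \eqref{eq:sys} is equivalent to
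\[
\bm x=\Phi\Big(\bm w-\int_0^\cdot A\bm x\,ds\Big).
\]
By \eqref{eq:lip}, each $R_i$ is $3$-Lipschitz for every $\|\cdot\|_{p,t}$, so $\Phi$ is $3^m$-Lipschitz. It also fixes $\bm0$ and preserves continuity. Picard iteration and Gronwall's lemma give (i).

(ii) By the Skorohod representation theorem we may assume that $\|\bm w_n-\bm w\|_{p,T}\to0$ a.s. Let $\Phi^n$ be built from $\Psi^n$, and let $\bm h$ and $\eta_i$ belong to the limit system. Then
\[
\|\bm x_n-\bm x\|_{p,t}\le3^m\|\bm w_n-\bm w\|_{p,T}+3^m\|A\|\int_0^t\|\bm x_n-\bm x\|_{p,s}\,ds+\|\Phi^n(\bm h)-\Phi(\bm h)\|_{p,T}.
\]
By Gronwall's lemma it suffices that the last term tends to $0$. In the first case it is $0$. In the second, exchanging the factors one at a time bounds it by
\[
3^m\sum_{i=1}^m\big|\Psi_{q_n}(h_i+\eta_{i-1})-\hat\Gamma_\alpha(h_i+\eta_{i-1})\big|_{*,T}.
\]
By induction $\eta_i(0)=0$, so each $h_i+\eta_{i-1}$ is a continuous path starting at $w_i(0)\le\alpha$. Lemma \ref{lem:barrier} completes the proof.
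\end{proof}

\section{The Law of Large Numbers}\label{sec:lln}

\begin{proof}[Proof of Proposition \ref{prop:fluid} and Theorem \ref{thm:lln}]
Put $K\doteq\|\bm r\|_1+\lambda T+1$ and take an integer $m\ge2K$. Let $(\bm g^m,\eta_1,\dots,\eta_m)$ solve \eqref{eq:sys} with $p=1$, $A=\bm b$, input $\bm w\doteq\bm r+\lambda\,\id\,\bm e_1$, and all regulators equal to $\hat\Gamma_1$.

\emph{Convergence to $\bm g^m$.} The number of jobs is at most the initial number plus the number of arrivals. So $\Omega_n\doteq\{\|\bm G_n\|_{1,T}\le K\}$ has probability tending to $1$. On $\Omega_n$ we have $G_{n,i}\le K/i$ throughout $[0,T]$. By \eqref{eq:M} and \eqref{eq:C}, for every $j\ge1$,
\[
\E\|\bm M_n\|_{1,T}\le2j\sqrt{(1+\lambda_n)T/n}+2(1+\lambda_n)T\big(K/j+\PP(\Omega_n^c)\big).
\]
Letting $n\to\infty$ and then $j\to\infty$ shows that $\|\bm M_n\|_{1,T}\pconv0$. On $\Omega_n$ we also have $G_{n,i}\le\frac12$ for $i>m$, so \eqref{eq:beta} gives $\sum_{i>m}V_{n,i}(T)\le2^{1-d_n}\lambda_nKT\to0$. Therefore
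\[
\bm w_n\doteq\bm G_n(0)+\lambda_n\,\id\,\bm e_1+\bm M_n+\sum_{i>m}V_{n,i}\bm\Delta_i
\quad\text{satisfies}\quad\|\bm w_n-\bm w\|_{1,T}\pconv0.
\]
The admissible functions $q_n(x)\doteq\lambda_n\beta_n(x)+n(x-1)^+$ have a barrier at $1$. Since $G_{n,i}\le1$, equation \eqref{eq:G} says that $\bm G_n$ solves \eqref{eq:sys} with input $\bm w_n$ and all regulators equal to $\Psi_{q_n}$. Lemma \ref{lem:sys}(ii) now gives $\|\bm G_n-\bm g^m\|_{1,T}\pconv0$.

\emph{Existence and uniqueness for \eqref{eq:fluid}.} That system can be written as
\[
g_i=r_i-\int_0^\cdot(g_i-g_{i+1})\,ds+v_{i-1}-v_i,\qquad v_i=\hat\Gamma_1(g_i+v_i),\qquad i\ge1.
\]
The hypotheses of Theorem \ref{thm:lln} can be met for any $\bm r$ and $\lambda$: take $d_n=n$, $\lambda_n=\lambda+1/n$ and $G_{n,i}(0)=\lfloor nr_i\rfloor/n$. So by the first step $\bm g^m$ takes values in the closed set $\ld$. In particular $\hat\Gamma_1(g^m_i)=0$ for all $i$. Thus $\bm g^m$ and $\bm v=(\eta_1,\dots,\eta_m,0,\dots)$ solve \eqref{eq:fluid} on $[0,T]$.

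Conversely, let $(\bm g,\bm v)$ be any continuous solution, and let $m\ge2\|\bm g\|_{1,T}$. For $i>m$ we have $g_i\le\frac12$. As $v_i$ is nonnegative and nondecreasing, $v_i(T)\le(v_i(T)-\frac12)^+$, which forces $v_i=0$ on $[0,T]$. Any two solutions therefore solve \eqref{eq:sys} for a common large $m$, and they agree by Lemma \ref{lem:sys}(i).
\end{proof}

\section{Properties of the Near Fixed Point}\label{sec:fixed}

From now on we work under the hypotheses of Theorem \ref{thm:a}, \ref{thm:b} or \ref{thm:c}. We call these cases (a), (b) and (c), with $k=1$ in the last two. Define the admissible functions
\[
q_{n,i}(x)\doteq\lambda_n\sqrt n\,\big[\beta_n(\mu_{n,i}+x/\sqrt n)-\beta_n(\mu_{n,i})\big],\qquad i\ge1.
\]

\begin{lemma}\label{lem:q}
In every case $\bm\mu_n\to\bm f_k$ in $\ell_1$. For fixed $x\in\R$, the following hold in the respective cases.
\begin{itemize}
\item[(a)] $q_{n,k}(x)\to\alpha x$, and $|q_{n,i}(x)|\to\infty$ if $i<k$ and $x\ne0$.
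\item[(b)] $q_{n,1}(x)\to c^{-1}e^{-c\alpha}(e^{cx}-1)$.
\item[(c)] $q_{n,1}(x)\to0$ if $x<\alpha$, and $q_{n,1}(x)\to\infty$ if $x>\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Case} (a). Let $i\le k$ and $x\ne0$. We have $\mu_{n,i}-j/n\to1$ uniformly in $j<d_n$. So for large $n$
\[
\frac{q_{n,i}(x)}{\sqrt n\,\mu_{n,i+1}}=\prod_{j<d_n}\Big(1+\frac{x}{\sqrt n(\mu_{n,i}-j/n)}\Big)-1=e^{c_nx(1+o(1))}-1\sim c_nx.
\]
That is, $q_{n,i}(x)\sim d_n\mu_{n,i+1}x$. For $i<k$ we have $d_n\mu_{n,i+1}\to\infty$. For $i=k$,
\[
\beta_n'(\mu_{n,k})=\beta_n(\mu_{n,k})\sum_{j<d_n}(\mu_{n,k}-j/n)^{-1}\sim d_n\mu_{n,k+1}.
\]
Hence $d_n\mu_{n,k+1}\to\alpha$. This proves (a) and shows that $\mu_{n,k+1}\to0$.

\emph{Cases} (b) \emph{and} (c). Put $\phi_n(x)\doteq\sqrt n\,\beta_n(\lambda_n+x/\sqrt n)$, so that $q_{n,1}(x)=\lambda_n(\phi_n(x)-\phi_n(0))$. Write $\lambda_n+x/\sqrt n=1-\eps_n$. Then $d_n\eps_n=\log d_n+c_n(\alpha_n-x)$, and whenever $\eps_n\ge0$,
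\begin{equation}\label{eq:phi}
\phi_n(x)=\sqrt n\prod_{j<d_n}\Big(1-\frac{\eps_n}{1-j/n}\Big)^+\le\sqrt n\,e^{-d_n\eps_n}=c_n^{-1}e^{c_n(x-\alpha_n)}.
\end{equation}
The ratio of the two sides tends to $1$ along any subsequence on which
\begin{equation}\label{eq:sharp}
\eps_n\ge0,\qquad d_n\eps_n=O(\log n),\qquad c_n=O(\log n).
\end{equation}
Indeed, $c_n$ is bounded away from $0$, so $\eps_n$ and $d_n/n$ are then $O(n^{-1/2}\log n)$. The logarithm of the product is thus $-d_n\eps_n(1+O(\eps_n+d_n/n))=-d_n\eps_n+o(1)$.

In case (b), $\eps_n>0$ for large $n$. If $\alpha=\infty$, then \eqref{eq:phi} gives $\phi_n(x)\to0$. If $\alpha<\infty$, then \eqref{eq:sharp} holds and $\phi_n(x)\to c^{-1}e^{c(x-\alpha)}$. This proves (b).

In case (c), first let $x<\alpha$ or $x=0$. Then $c_n(x-\alpha_n)$ is bounded above; for $x=0$ this is the hypothesis on $\alpha_n^-$. So $\eps_n>0$ for large $n$, and \eqref{eq:phi} gives $\phi_n(x)\to0$. Now let $x>\alpha$. For those $n$ with $\eps_n\le0$ we have $\phi_n(x)\ge\sqrt n$. For the remaining large $n$ we have $0<c_n(x-\alpha_n)<\log d_n\le\log n$. Since $x-\alpha_n\to x-\alpha>0$, condition \eqref{eq:sharp} holds along these $n$, and $\phi_n(x)\sim c_n^{-1}e^{c_n(x-\alpha_n)}\to\infty$. This proves (c).

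In both cases $\sqrt n\,\mu_{n,2}=\lambda_n\phi_n(0)$ is bounded, so $\mu_{n,2}\to0$.

\emph{Convergence of $\bm\mu_n$.} In every case $\mu_{n,k}\to1$ and $\mu_{n,k+1}\to0$. For large $n$, \eqref{eq:beta} gives $\mu_{n,i+1}\le\mu_{n,i}/2$ for all $i>k$. Hence $\sum_{i>k}\mu_{n,i}\le2\mu_{n,k+1}\to0$.
\end{proof}

\section{Preliminary Estimates under Diffusion Scaling}\label{sec:prelim}

The definition of $\bm\mu_n$ gives $\lambda_n\bm e_1-\bm b(\bm\mu_n)+\sum_{i\ge1}\lambda_n\beta_n(\mu_{n,i})\bm\Delta_i=\bm0$. Combining this with \eqref{eq:G}, we get
\begin{equation}\label{eq:Zeq}
\bm Z_n=\bm Z_n(0)+\bm W_n+\bm U_n-\int_0^\cdot\bm b(\bm Z_n)\,ds+\sum_{i=1}^k\bm\Delta_i\int_0^\cdot q_{n,i}(Z_{n,i})\,ds,
\end{equation}
where
\[
\bm W_n\doteq\sqrt n\,\bm M_n,\qquad \bm U_n\doteq\sum_{i>k}\bm\Delta_i\int_0^\cdot q_{n,i}(Z_{n,i})\,ds.
\]
By \eqref{eq:init} and Lemma \ref{lem:q}, $\bm G_n(0)\pconv\bm f_k$ in $\ld$. For $\lambda=1$ and $\bm r=\bm f_k$, the system \eqref{eq:fluid} is solved by $\bm g\equiv\bm f_k$ and $v_i=\mathbf 1_{\{i<k\}}\id$. So Theorem \ref{thm:lln} yields
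\begin{equation}\label{eq:stay}
\|\bm G_n-\bm f_k\|_{1,T}\pconv0.
\end{equation}

We use the martingale central limit theorem \cite[Theorem 7.1.4]{EK} in the following form. Let $X_n$ be real square integrable martingales starting at $0$, with jumps bounded by $n^{-1/2}$. If the $\langle X_n\rangle$ are continuous and $\langle X_n\rangle_t\pconv2t$ for every $t$, then $X_n\Rightarrow\sqrt2B$.

\begin{lemma}\label{lem:noise}
$\bm W_n\Rightarrow\sqrt2B\bm e_k$ in $\DD([0,T]:\ell_2)$.
\end{lemma}

\begin{proof}
By the $k$-th coordinate of \eqref{eq:G}, together with \eqref{eq:M} and \eqref{eq:stay},
\[
C_{n,k}(t)=G_{n,k}(t)-G_{n,k}(0)-M_{n,k}(t)+2\int_0^t(G_{n,k}-G_{n,k+1})\,ds\pconv2t.
\]
Hence $W_{n,k}\Rightarrow\sqrt2B$. By \eqref{eq:M}, \eqref{eq:C} and bounded convergence,
\[
\E\sum_{i\ne k}|W_{n,i}|_{*,T}^2\le4\,\E\big[2T-C_{n,k}(T)\big]\to0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bound}
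In every case \eqref{eq:bounded} holds and $\|\bm U_n\|_{2,T}\pconv0$.
\end{lemma}

\begin{proof}
By \eqref{eq:stay} and Lemma \ref{lem:q}, with probability tending to $1$ we have $G_{n,i}(t)\le\frac12$ and $\mu_{n,i}\le\frac12$ for all $i>k$ and $t\le T$. On this event \eqref{eq:beta} gives $|q_{n,i}(Z_{n,i})|\le\kappa_n|Z_{n,i}|$ for $i>k$, and so
\begin{equation}\label{eq:U}
\|\bm U_n\|_{2,T}\le2\kappa_nT\|\bm Z_n\|_{2,T}.
\end{equation}
Equation \eqref{eq:Zeq} has the form \eqref{eq:sys}. By Lemma \ref{lem:sys}(i), with $K$ depending only on $k$ and $T$,
\[
\|\bm Z_n\|_{2,T}\le K\big(\|\bm Z_n(0)\|_2+\|\bm W_n\|_{2,T}+\|\bm U_n\|_{2,T}\big).
\]
Each $\|\bm Z_n\|_{2,T}$ is finite a.s., and $\kappa_n\to0$. So on the above event, for large $n$, the last term can be absorbed into the left side. The other two terms are tight, which proves \eqref{eq:bounded}. The second claim then follows from \eqref{eq:U}.
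\end{proof}

The last lemma has content only in case (a) with $k\ge2$.

\begin{lemma}\label{lem:collapse}
For every $i<k$, \eqref{eq:collapse} holds and $\int_0^T|Z_{n,i}|\,ds\pconv0$.
\end{lemma}

\begin{proof}
We prove \eqref{eq:collapse} by induction on $i$. Summing the first $i$ coordinates of \eqref{eq:Zeq} shows that $S_n\doteq\sum_{j\le i}(Z_{n,j}-W_{n,j})$ is absolutely continuous, with
\[
\dot S_n=Z_{n,i+1}-Z_{n,1}-q_{n,i}(Z_{n,i}).
\]
Fix $\delta,L>0$ and consider the event
\[
\sup_{[\eps/2,T]}|S_n-Z_{n,i}|\le\delta,\qquad |S_n|_{*,T}\le L,\qquad\|\bm Z_n\|_{2,T}\le L.
\]
The first condition has probability tending to $1$, by Lemma \ref{lem:noise} and \eqref{eq:collapse} for the indices $j<i$. By Lemmas \ref{lem:noise} and \ref{lem:bound}, the other two have probability close to $1$, uniformly in $n$, when $L$ is large.

By Lemma \ref{lem:q}(a), $|q_{n,i}(\pm\delta)|\ge2L+2L/\eps$ for large $n$. Then, on our event, $|S_n|$ decreases at rate at least $2L/\eps$ at a.e.\ time in $[\eps/2,T]$ at which it exceeds $2\delta$. So it is at most $2\delta$ at some time in $[\eps/2,\eps]$, and by (P) it stays so. Thus $|Z_{n,i}|\le3\delta$ on $[\eps,T]$, which proves \eqref{eq:collapse}.

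The second claim follows from \eqref{eq:bounded}, since $\int_0^T|Z_{n,i}|\,ds\le\eps\|\bm Z_n\|_{2,T}+T\sup_{[\eps,T]}|Z_{n,i}|$ for every $\eps\in(0,T]$.
\end{proof}

\section{Proof of Theorems \ref{thm:a}, \ref{thm:b} and \ref{thm:c}}\label{sec:proof}

The convergence of $\bm\mu_n$ and the assertions \eqref{eq:bounded} and \eqref{eq:collapse} were proved in Lemmas \ref{lem:q}, \ref{lem:bound} and \ref{lem:collapse}. It remains to solve the limit equation and to show that $\bm Y_n\Rightarrow\bm Y$. By Lemma \ref{lem:q} there are two possibilities.
\begin{itemize}
\item In cases (a) and (b), and in case (c) with $\alpha=\infty$, the functions $q_{n,k}$ converge pointwise to an admissible $q$. They are monotone and $q$ is continuous, so the convergence is locally uniform. Put $q_n\doteq q$ and $\Psi\doteq\Psi_q$.
\item In case (c) with $\alpha<\infty$, the sequence $(q_{n,1})$ has a barrier at $\alpha$. Put $q_n\doteq q_{n,1}$ and $\Psi\doteq\hat\Gamma_\alpha$.
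\end{itemize}
Let $A\bm x\doteq\bm b(\bm x)-\mathbf 1_{\{k>1\}}x_1\bm e_1$. In each theorem the limit equation is exactly \eqref{eq:sys} with $p=2$, $m=1$, this operator $A$, the regulator $\Psi$, and the input $\bm w\doteq\bm y+\sqrt2B\bm e_1$. By Lemma \ref{lem:sys}(i) it has a pathwise unique continuous solution, adapted to $B$.

Now apply the bounded operator $\Pi$ to \eqref{eq:Zeq}. We have $\Pi\bm\Delta_i=\bm0$ for $i<k$, $\Pi\bm\Delta_k=\bm\Delta_1$, and $\Pi\bm b(\bm x)=A\Pi\bm x+\mathbf 1_{\{k>1\}}x_1\bm e_1$. Therefore
\[
\bm Y_n=\bm w_n-\int_0^\cdot A\bm Y_n\,ds+\bm\Delta_1\int_0^\cdot q_n(Y_{n,1})\,ds,
\]
where
\[
\bm w_n\doteq\Pi\big(\bm Z_n(0)+\bm W_n+\bm U_n\big)-\mathbf 1_{\{k>1\}}\bm e_1\int_0^\cdot Z_{n,1}\,ds+\bm\Delta_1\int_0^\cdot\big[q_{n,k}(Z_{n,k})-q_n(Y_{n,1})\big]\,ds.
\]
The first term of $\bm w_n$ converges in distribution to $\bm w$, by \eqref{eq:init} and Lemmas \ref{lem:noise} and \ref{lem:bound}. The second tends to $\bm0$ uniformly in probability, by Lemma \ref{lem:collapse}. The integral in the third vanishes identically in the barrier case. Otherwise, on $\{\|\bm Z_n\|_{2,T}\le L\}$ it is bounded in absolute value by
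\[
T\sup_{|x|\le L}|q_{n,k}(x)-q(x)|+\Lambda\sum_{i<k}\int_0^T|Z_{n,i}|\,ds,
\]
where $\Lambda$ is the Lipschitz constant of $q$ on $[-kL,kL]$. By \eqref{eq:bounded} and Lemma \ref{lem:collapse}, it too tends to $0$ uniformly in probability.

Thus $\bm w_n\Rightarrow\bm w$. In the barrier case $w_1(0)=z_1\le\alpha$. Lemma \ref{lem:sys}(ii) now gives $\bm Y_n\Rightarrow\bm Y$ in all cases. \qed

\end{document}
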